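# A one-page proof of Wigner's theorem for real normed spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every surjective phase-isometry between real normed spaces is a linear isometry multiplied by a function with values ±1. On a small ball away from the origin, the signs can be chosen so that the map becomes an ordinary isometry, and hence locally affine. The resulting affine maps agree up to sign. The proof uses no duality, orthogonality or projective geometry, and it treats all dimensions at once.

## 1. The theorem and earlier proofs

Throughout, $X$ and $Y$ are real normed spaces, not necessarily complete. A map $f\colon X\to Y$ is a *phase-isometry* if

$$
\{\|f(x)+f(y)\|,\ \|f(x)-f(y)\|\}=\{\|x+y\|,\ \|x-y\|\}\qquad(x,y\in X).\tag{1}
$$

**Theorem 1.** *If $f\colon X\to Y$ is a surjective phase-isometry, then there are a surjective linear isometry $U\colon X\to Y$ and a function $\varepsilon\colon X\to\{-1,1\}$ such that $f(x)=\varepsilon(x)Ux$ for all $x\in X$.*

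### Earlier results

Maksa and Páles [MP] characterized the solutions of (1) for inner product spaces and raised the question for normed spaces.

Tan and Huang [TH] proved Theorem 1 when $X$ is smooth, an $\mathcal L^\infty(\Gamma)$-type space, or $\ell^1(\Gamma)$. Each class has its own argument. All three use a version of Figiel's theorem, and the smooth case also uses the fundamental theorem of projective geometry. Wang and Bugajewski [WB] treated two-dimensional $X$ and strictly convex $X$.

The general theorem is due to Ilišević, Omladič and Turnšek [IOT]. Theirs is the simplest earlier proof of it that I know, and it remains the reference in recent work such as [EM]. They adapt the nested-set construction of Mazur and Ulam to sets of the form $H\cup(-H)$, starting from eight sign configurations. They then show that $f$ is homogeneous up to sign, preserves Birkhoff–James orthogonality, and maps planes onto planes. To finish they invoke three outside results:

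- the fundamental theorem of projective geometry;
- the theorem of Koldobsky and Blanco–Turnšek that a linear map preserving Birkhoff–James orthogonality is a multiple of an isometry;
- the two-dimensional case from [WB].

### What is new

The contribution of this note is the proof in Section 2. It establishes Theorem 1 in full, and so all three theorems of [TH]. It needs none of the intermediate steps or outside results just listed, and it does not assume the Mazur–Ulam theorem.

That $f$ preserves midpoints of nearby points up to signs was already shown in [IOT]. The simplification here comes from two changes. We choose the signs *before* studying midpoints, which removes the case analysis. We then propagate an *affine map* from ball to ball, which removes the projective geometry, the orthogonality and the separate treatment of low dimensions.

The single lemma below concerns ordinary isometries. It is a special case of Mankiewicz's theorem [M], and we prove it in full by the reflection argument of Väisälä [Vä], which builds on Vogt [Vo]. Patching affine maps on overlapping balls is also familiar from the setting of Mankiewicz's theorem.

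## 2. The proof

We write $B(a,r)$ for the open ball with centre $a$ and radius $r$. The notation $u=\pm v$ means that $u=v$ or $u=-v$.

**Lemma.** *Let $g$ be an isometry of $B(a,2r)\subset X$ onto $B(b,2r)\subset Y$ with $g(a)=b$. Then $g$ agrees on $B(a,r)$ with an affine isometry of $X$ onto $Y$.*

*Proof.* After translating, assume $a=0$ and $b=0$, so that $g$ preserves norms. Fix $x,y\in B(0,r)$ and put

$$
m=\tfrac12(x+y),\qquad S=B(x,r)\cap B(y,r),\qquad T=B(g(x),r)\cap B(g(y),r).
$$

Then $m\in S$. Both $S$ and $T$ lie in the balls of radius $2r$ about the origin, so $g(S)=T$. The reflections $\rho(u)=x+y-u$ and $\sigma(v)=g(x)+g(y)-v$ map $S$ and $T$, respectively, isometrically onto themselves.

Let $\lambda$ be the supremum of $\|h(m)-m\|$ over all isometries $h$ of $S$ onto itself. It is finite because $S$ is bounded. If $h$ is such an isometry, so is $h^{-1}\rho h$, and therefore

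$$
\lambda\ \ge\ \|h^{-1}\rho h(m)-m\|=\|\rho h(m)-h(m)\|=2\|h(m)-m\|.
$$

Thus $\lambda\ge2\lambda$, so $\lambda=0$. In particular $g^{-1}\sigma g$ fixes $m$. Hence $\sigma$ fixes $g(m)$, which means that

$$
g\bigl(\tfrac12(x+y)\bigr)=\tfrac12\bigl(g(x)+g(y)\bigr)\qquad(x,y\in B(0,r)).
$$

Taking $y=0$ gives $g(x/2)=g(x)/2$. So for every $x\in X$, the vector $Lx=2^ng(2^{-n}x)$ is the same for all integers $n\ge0$ with $\|2^{-n}x\|<r$. The map $L$ agrees with $g$ on $B(0,r)$. Using a common $n$ for two given points shows that $L$ preserves distances and midpoints. Since $L0=0$, it is additive, and being continuous it is linear. Its range contains a ball, so it is onto. ∎

**Proof of Theorem 1.** We may assume $X\ne\{0\}$. In both spaces put

$$
d(u,v)=\min\{\|u-v\|,\|u+v\|\}.
$$

This quantity does not depend on the signs of $u$ and $v$. By (1),

$$
f(0)=0\qquad\text{and}\qquad d(f(x),f(y))=d(x,y)\quad(x,y\in X).\tag{2}
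$$

Taking $y=0$ and $y=-x$ gives $\|f(x)\|=\|x\|$ and $f(-x)=\pm f(x)$.

*Step 1: near each $a\neq0$, the map $f$ is affine up to signs.* Put $b=f(a)$ and $r=\|a\|/4=\|b\|/4$. Let $P=B(a,2r)$ and $Q=B(b,2r)$. If $u,v$ both lie in $P$ or both lie in $Q$, the triangle inequality gives

$$
\|u-v\|<4r<\|u+v\|,\qquad\text{so}\qquad d(u,v)=\|u-v\|.\tag{3}
$$

For $x\in P$ we have $d(f(x),b)=d(x,a)<2r$. So one of the vectors $\pm f(x)$ lies in $Q$, and by (3) only one does. Call it $g(x)$. Then $g(a)=b$, and $g\colon P\to Q$ is an isometry by (2) and (3).

To see that $g$ is onto, let $v\in Q$ and write $v=f(z)$. Since $d(z,a)=d(v,b)<2r$, some $x=\pm z$ lies in $P$. Then $f(x)=\pm v$, so $g(x)=v$.

The Lemma now gives an affine isometry $A_a$ of $X$ onto $Y$ such that

$$
f(x)=\pm A_ax\qquad\text{for each }x\in B(a,\|a\|/4).\tag{4}
$$

*Step 2: the pair $\{A_a,-A_a\}$ is a locally constant function of $a\ne0$.* Recall that two affine maps that agree on a nonempty open set are equal. Let $c\in B(a,\|a\|/4)$. By (4), $A_cx=\pm A_ax$ for each $x$ in an open neighbourhood $W$ of $c$. If $A_c\ne A_a$, then the open set $\{x\in W:A_cx\ne A_ax\}$ is nonempty. The maps $A_c$ and $-A_a$ agree on this set, so $A_c=-A_a$.

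*Step 3: conclusion.* Fix $a\ne0$ and put $U=A_a$. Segments are connected, so Step 2 and (4) give

$$
f(x)=\pm Ux\qquad\text{whenever the segment }[a,x]\text{ misses }0.
$$

In particular $\|U(ta)\|=\|f(ta)\|=t\|a\|$ for $t>0$. Letting $t\to0$ gives $U0=0$, so $U$ is linear. The only points not yet covered are $0$, where $f(0)=U0$, and the points $-ta$ with $t>0$, where

$$
f(-ta)=\pm f(ta)=\pm U(-ta).
$$

Thus $f(x)=\pm Ux$ for every $x\in X$. ∎

## 3. The same argument for other finite groups of phases

This section is not needed for Theorem 1.

The proof used only surjectivity and (2), so only the smaller of the two numbers in (1) matters. Maps preserving $d$ are called *min-phase-isometries*. They are studied in [HT] and, for strictly convex targets without surjectivity, in [TZ]. I have not been able to consult [HT], so the comparison in Section 1 does not cover it, and I claim no priority for this weakening of the hypothesis.

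The group $\{\pm1\}$ can also be replaced. Call a group of surjective linear isometries *fixed-point-free* if no element other than the identity fixes a nonzero vector. For a finite such group $G$, put $d_G(u,v)=\min_{\gamma\in G}\|u-\gamma v\|$. This is a pseudometric that vanishes exactly on pairs in the same orbit.

**Theorem 2.** *Let $\dim X\ge2$. Let $G\neq\{\mathrm{id}\}$ and $H$ be finite fixed-point-free groups of linear isometries of $X$ and $Y$, respectively. Suppose that $f\colon X\to Y$ is surjective and*

$$
d_H(f(x),f(y))=d_G(x,y)\qquad(x,y\in X).
$$

*Then there is a surjective linear isometry $U\colon X\to Y$ such that $f(x)\in H\,Ux$ for all $x\in X$.*

*Proof.* The set $E=\{0\}\cup f^{-1}(0)$ is finite, since $f^{-1}(0)$ lies in one orbit. Hence $X\setminus E$ is open, dense and connected.

For $a\notin E$ put $b=f(a)$. Choose $r>0$ such that $\|a-\gamma a\|\ge8r$ and $\|b-\eta b\|\ge8r$ for all non-identity $\gamma\in G$ and $\eta\in H$. For $u,v\in P=B(a,2r)$ and $\gamma\ne\mathrm{id}$ we have

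$$
\|u-v\|<4r<\|u-\gamma v\|.
$$

The same holds for $H$ on $Q=B(b,2r)$. So $d_G$ on $P$ and $d_H$ on $Q$ are the norm distances.

For $x\in P$ we have $d_H(f(x),b)<2r$, so the orbit $Hf(x)$ meets $Q$ in exactly one point $g(x)$. The map $g\colon P\to Q$ is an isometry with $g(a)=b$. If $v=f(z)\in Q$, then $Gz$ meets $P$ in a point $x$, and $g(x)=v$. So $g$ is onto. The Lemma gives a surjective affine isometry $A_a$ with $f(x)\in HA_ax$ for $x\in B(a,r)$.

Next we observe:

$(*)$ If affine isometries $A,A'$ satisfy $A'x\in HAx$ on a nonempty open set, then $A'=\eta A$ for some $\eta\in H$.

Indeed, the finitely many closed sets $\{x:A'x=\eta Ax\}$ cover that open set, so one of them has nonempty interior.

By $(*)$, the set of maps $HA_a$ is locally constant in $a$, and hence constant on $X\setminus E$. Let $U$ be one of its members. The function $x\mapsto d_H(f(x),Ux)$ is $2$-Lipschitz and vanishes off $E$, so it vanishes everywhere.

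It remains to show that $U0=0$. Take $\gamma\ne\mathrm{id}$ in $G$. For all $x$,

$$
d_H(U\gamma x,Ux)=d_H(f(\gamma x),f(x))=0.
$$

By $(*)$, $U\gamma=\eta U$ for some $\eta\in H$, and $\eta\ne\mathrm{id}$ because $U$ is injective. Evaluating at $0$ shows that $\eta$ fixes $U0$. Hence $U0=0$. ∎

For example, let $X$ and $Y$ be nonzero complex normed spaces, and let $G$ and $H$ act by multiplication by the $n$-th roots of unity, where $n\ge2$. Theorem 2 says that every surjection preserving $\min_{\omega^n=1}\|x-\omega y\|$ is a real-linear isometry multiplied by a function whose values are $n$-th roots of unity.
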